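\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\Sn{\mathfrak{S}_n}
\renewcommand\aa{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\cc{\mathbf{c}}
\newcommand\ee{\mathbf{e}}
\newcommand\oo{\mathbf{o}}
\newcommand\vv{\mathbf{v}}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\one{\mathbf{1}}
\newcommand\del{\partial}
\newcommand\HH{\widetilde H}
\newcommand\CC{\widetilde C}
\newcommand\nothing{\varnothing}
\DeclareMathOperator\Aut{Aut}
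\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Canonical minimal resolutions of monomial ideals]{Canonical minimal
resolutions of monomial ideals: the exact range of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monomial ideals in $n$ variables over a field of characteristic~$p$ can be
given minimal free resolutions that are canonical, in the sense that the maps
between Koszul homology groups commute with relabeling the variables, if and
only if $p=0$, or $p>n$, or $n=p\in\{2,3,5\}$. In all of these cases the
differential has a closed form, built from sums over lattice paths of greedy
spanning-tree data averaged over orderings of the variables. This extends the
sylvan resolution of Eagon, Miller, and Ordog to the largest possible range. The
same sum over paths is canonical in every characteristic once $n$ indeterminates
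are adjoined to the field and permuted with the variables. The obstructions
determine, for each prime, the fewest variables in which the symmetries of a
monomial ideal can fail to act on its minimal resolution, and they confirm a
conjecture of Tchernev on toric rings.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview}
Kaplansky's problem asks for a minimal free resolution of an arbitrary monomial
ideal, with differentials written down explicitly and without choices. Eagon,
Miller, and Ordog solved it in characteristic~$0$ \cite[Theorem~3.7]{EMO}. Their
canonical sylvan resolution also works in characteristic~$p$, provided that $p$
divides none of a list of integers attached to the ideal, among them torsion
orders and weighted counts of spanning trees. Tchernev \cite{Tch} then showed
that each prime is an obstruction for some ideal, so the hypothesis on~$p$ cannot
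simply be erased.

This paper finds the correct hypothesis. Torsion and tree counts play no part in
it: a closed formula exists for all ideals in $n$ variables as soon as $p>n$. For
$p\le n$ no canonical construction of any kind covers all ideals, with three
exceptions, and in those three cases there is again a closed formula.

\subsection{Prior work}
The passage from splittings of Koszul complexes to minimal resolutions is due to
Eagon \cite{Eag}. Yuzvinsky \cite{Yuz} applied the method to lcm lattices. The
closed form in \cite{EMO} comes from taking the splittings to be Moore--Penrose
pseudoinverses and expanding these over \emph{hedges}, which are pairs of
higher-dimensional spanning trees. That paper also gives noncanonical resolutions
over every field. Li, Miller, and Ordog \cite{LMO} extended both constructions to
lattice ideals, keeping the hypothesis on the characteristic.

The strongest earlier result in positive characteristic is Tchernev's \cite{Tch}.
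He builds canonical minimal resolutions of monomial ideals and toric rings by an
iterative procedure, in every characteristic. At finitely many primes, which
depend on the ideal, he first passes to a transcendental extension, which also
depends on the ideal. For each~$p$ he exhibits a monomial ideal with no
symmetry-preserving minimal resolution over any algebraic extension of~$\FF_p$,
and he conjectures that the same happens for toric rings.

When the order of a group of symmetries is invertible, the bare existence of an
equivariant minimal resolution is a standard consequence of Maschke's theorem;
see \cite{Gal}, and see \cite{BRSW} for the modular case. In that range the
contribution here is the formula.

\subsection{Koszul simplicial complexes and canonical solutions}
Let $I$ be a nonzero monomial ideal in $R=\kk[x_1,\dots,x_n]$, where $\kk$ is a
field of characteristic $p\ge0$. For $\bb\in\NN^n$ the \emph{Koszul simplicial
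complex} is
$$
  K^\bb=K^\bb I=\{\tau\subseteq[n] \mid \xx^{\bb-\tau}\in I\}.
$$
Its reduced chain complex, shifted by one, is the degree~$\bb$ part of the Koszul
complex of~$I$. This gives Hochster's formula
$\Tor_i(\kk,I)_\bb=\HH_{i-1}K^\bb$ \cite[Theorem~1.34]{MS}. The following is the
form of Kaplansky's problem posed in \cite[Problem~1.3]{EMO}.

\begin{defn}\label{d:solution}
A \emph{solution} for $I$ is a family of linear maps
$D^{\aa\bb}\colon\HH_iK^\bb\to\HH_{i-1}K^\aa$, for $\aa\prec\bb$, such that
$D=\sum D^{\aa\bb}\otimes\xx^{\bb-\aa}$ makes the modules
$$
  F_i=\bigoplus_{\bb}\HH_{i-1}K^\bb\otimes R(-\bb)
$$
into a free resolution of~$I$. The augmentation sends the class of the empty face
of $K^\bb$ to~$\xx^\bb$. Such a resolution is automatically minimal.
\end{defn}

A construction that involves no choices cannot depend on the names of the
variables. To express this, and to cover field extensions like Tchernev's at the
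same time, fix an action of the symmetric group $\Sn$ on $\kk$ by field
automorphisms. The main case is the trivial action. An element $g\in\Sn$ acts on
variables, faces, and coefficients, and so maps $\HH_iK^\bb I$
to~$\HH_iK^{g\bb}(gI)$. Let $\Aut(I)\subseteq\Sn$ be the stabilizer of~$I$.

\begin{defn}\label{d:canonical}
A \emph{canonical rule} assigns a solution $D_I$ to every nonzero monomial ideal
$I\subseteq R$, so that $gD_I=D_{gI}\,g$ for all $g\in\Sn$. A solution for a
single ideal~$I$ is \emph{symmetric} if it commutes with $\Aut(I)$.
\end{defn}

\subsection{The exact range}

\begin{thm}\label{t:main}
Let $N$ be the kernel of the action of $\Sn$ on~$\kk$. A canonical rule exists if
and only if $p\nmid|N|$ or $n=p\in\{2,3,5\}$. In the first case one is given by
the closed formula~\eqref{e:sylvan}, and in the second by~\eqref{e:sylvan}
and~\eqref{e:diagonal}. In particular:
\begin{enumerate}
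\item for the trivial action, a canonical rule exists if and only if $p=0$, or
$p>n$, or $n=p\in\{2,3,5\}$;
\item over $\kk=\kk_0(t_1,\dots,t_n)$, with $\Sn$ permuting the~$t_j$, the
formula~\eqref{e:sylvan} gives a canonical rule for every field~$\kk_0$.
\end{enumerate}
\end{thm}

The hypothesis of \cite[Theorem~3.7]{EMO} implies $p=0$ or $p>n$, and it is
strictly stronger (Example~\ref{e:torsionless}). For individual ideals the
picture is as follows. Write $\one=(1,\dots,1)$, and let $\oo$ be the least
multiple of $\one$ with $\xx^\oo\in I$.

\begin{thm}\label{t:single}
Let $\Sn$ act trivially on~$\kk$.
\begin{enumerate}
\item If $p\nmid|{\Aut(I)}|$, then \eqref{e:sylvan} gives a symmetric solution
for~$I$.
\item If $n>p>0$, then every subgroup $G\subseteq\Sn$ of order divisible by~$p$
equals $\Aut(I)$ for some monomial ideal $I$ with no symmetric solution.
\item If $n=p$ and $g\in\Aut(I)$ has order~$p$, then $I$ has a symmetric solution
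if and only if $g$ has exactly one Jordan block of size less than~$p$ on
$\bigoplus_i\HH_iK^\oo$.
\end{enumerate}
\end{thm}

Thus for $n\ne p$, part~(1) has the weakest possible hypothesis on the group. No
criterion is offered for an individual ideal with $n>p$ and $p\mid|{\Aut(I)}|$.

One can ask for less than a symmetric solution. Say that a subgroup of $\Aut(I)$
\emph{acts on} a minimal $\NN^n$-graded free resolution $F$ of~$I$ if it acts by
semilinear chain maps, with $g$ taking degree~$\bb$ to degree~$g\bb$, and the
augmentation is equivariant. A symmetric solution provides such an action.

\begin{thm}\label{t:lift}
Let $p>0$ and let $\Sn$ act trivially on~$\kk$. Set
$$
  n(2)=5,\qquad n(3)=4,\qquad n(5)=6,\qquad n(p)=p\ \text{ for }p\ge7.
$$
Then $\Aut(I)$ acts on a minimal free resolution of~$I$, for all monomial ideals
$I\subseteq R$, if and only if $n<n(p)$.
\end{thm}

The toric statements, including Tchernev's conjecture, are in
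Section~\ref{s:toric}.

\subsection{Methods}
An ordering of the variables selects one hedge in each dimension of each Koszul
simplicial complex. We average over the $n!$ orderings instead of over all
hedges, so that the average has denominator~$n!$. Of the conditions that define a
splitting, only $\del\eta\del=\del$ is affine in~$\eta$, so it is the only one
that averaging is sure to preserve. It is enough, if one extra link is inserted
at each interior point of a lattice path. Tchernev \cite[Section~2]{Tch} already
averages splittings, with uniform or generic weights, and repairs the result with
the same factor $1-\eta\del$. What differs here is the family being averaged,
which is the same for all ideals, and the resulting closed form. The
combinatorial vocabulary and the shape of the formula come from \cite{EMO}.

When $n=p$, only one relevant lattice point can be fixed by a $p$-cycle, and the
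paths through it are treated separately. The obstructions come from comparing the
chain complex of $K^\bb$ with its homology, as complexes of modules over a cyclic
group of order~$p$.

\subsection{Logical structure}
Sections~\ref{s:hedge} and~\ref{s:sylvan} contain what is needed to state the
formula, Theorem~\ref{t:sylvan}. Examples follow in Section~\ref{s:examples}, and
the proof occupies Sections~\ref{s:koszul} and~\ref{s:resolutions}.
Section~\ref{s:diagonal} treats $n=p$. Theorems~\ref{t:main} and~\ref{t:single}
are proved at the end of Section~\ref{s:obstructions}, and Theorem~\ref{t:lift}
at the end of Section~\ref{s:actions}.

\subsection{Conventions}
Chains and homology are reduced, with coefficients in~$\kk$. The set of
$i$-dimensional faces of $K$ is~$K_i$. Subsets of $[n]=\{1,\dots,n\}$ are
identified with their characteristic vectors. Chains lie in the exterior algebra
on~$\kk^n$, which fixes all signs. Contraction with the $j$th dual basis vector
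is written~$d^j$. It sends a face $\tau$ to $\pm(\tau\smallsetminus j)$ if
$j\in\tau$ and to $0$ otherwise, and $\del=\sum_jd^j$. Note that $d^j$ maps
$\CC_iK^\bb$ into $\CC_{i-1}K^{\bb-\ee_j}$. The condition $p\nmid m$ always holds
when $p=0$ and $m\ge1$.

\section{Greedy hedges}\label{s:hedge}

Regard $\pi\in\Sn$ as the \emph{ordering} $\pi(1)<\dots<\pi(n)$ of~$[n]$. It
orders the faces of each dimension lexicographically. Fix a simplicial complex
$K$ whose vertices lie in~$[n]$.

\begin{defn}\label{d:greedy}
The \emph{greedy shrubbery} $T_i^\pi$ is the set of $i$-faces whose boundary is
not in the span of the boundaries of earlier $i$-faces. The \emph{greedy stake
set} $S_{i-1}^\pi$ is the set of $(i-1)$-faces that occur as the last face of some
nonzero boundary.
\end{defn}

By Gaussian elimination, the boundary map and the coordinate projection
\begin{equation}\label{e:hedge}
  \kk\{T_i^\pi\}\longrightarrow\del(\CC_iK)\longrightarrow\kk\{S_{i-1}^\pi\}
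\end{equation}
are both isomorphisms. So the pair is a hedge in the sense of
\cite[Definition~2.1]{EMO}. These sets are familiar from persistent homology; see
\cite{EO}.

\begin{defn}\label{d:links}
Fix an ordering~$\pi$, an $i$-face $\tau$, and an $(i-1)$-face~$\sigma$.
\begin{enumerate}
\item The \emph{shrub} $\eta_\pi(\sigma)$ is $0$ unless $\sigma\in S_{i-1}^\pi$.
In that case it is the chain supported on $T_i^\pi$ whose boundary has
coefficient~$1$ on $\sigma$ and $0$ on the other stakes.
\item The \emph{circuit} $\zeta_\pi(\tau)$ is the unique cycle in
$\tau+\kk\{T_i^\pi\}$.
\item The \emph{rim} $r_\pi(\tau)$ is the unique chain that avoids $S_i^\pi$ and
differs from $\tau$ by a boundary.
\end{enumerate}
\end{defn}

All three chains have coefficients in the prime field.

\begin{lemma}\label{l:hedge}
The linear extensions of these maps satisfy
$$
  \del\eta_\pi\del=\del,\qquad \zeta_\pi=1-\eta_\pi\del,\qquad
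  r_\pi=1-\del\eta_\pi .
$$
Moreover $g\eta_\pi=\eta_{g\pi}\,g$ for $g\in\Sn$, where $\eta_{g\pi}$ is formed
in~$gK$.
\end{lemma}
\begin{proof}
The map $\eta_\pi$ is projection onto the stakes followed by the inverse
of~\eqref{e:hedge}. Hence $\del\eta_\pi u$ is the unique boundary that agrees
with $u$ on the stakes. This gives the first and third identities. By the first,
$\tau-\eta_\pi\del\tau$ is a cycle, which gives the second. Finally, $g$ commutes
with $\del$ and carries the greedy hedges of $(K,\pi)$ to those of $(gK,g\pi)$.
\end{proof}

\section{Averaged sylvan resolutions}\label{s:sylvan}

\begin{defn}\label{d:weighting}
A \emph{weighting} is a function $w\colon\Sn\to\kk$ with $\sum_\pi w(\pi)=1$. A
system of weightings $w^{I,\bb}$, indexed by an $\Sn$-stable set of pairs
$(I,\bb)$, is \emph{equivariant} if $w^{gI,g\bb}(g\pi)=g(w^{I,\bb}(\pi))$ for all
$g$ and~$\pi$.
\end{defn}

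\begin{example}[Trace weightings]\label{e:trace}
If $\theta\in\kk$ satisfies $\sum_\pi\pi(\theta)=1$, then $w(\pi)=\pi(\theta)$,
used for all $(I,\bb)$, is equivariant. Such a $\theta$ exists whenever
$p\nmid|N|$. Indeed, $\kk$ is Galois over its fixed field with group $\Sn/N$, so
one can divide an element of trace~$1$ by~$|N|$. For the trivial action,
$\theta=1/n!$. For $\kk=\kk_0(t_1,\dots,t_n)$ take
\begin{equation}\label{e:luce}
  w(\pi)=\prod_{j=1}^n\frac{t_{\pi(j)}}{t_{\pi(j)}+t_{\pi(j+1)}+\dots+t_{\pi(n)}} .
\end{equation}
These are the Plackett--Luce weights \cite{Pla}. They sum to~$1$ in any
characteristic, as one sees by grouping according to $\pi(1)$ and using
induction.
\end{example}

\begin{example}[Sorting weightings]\label{e:sorting}
Record a pair $(I,\bb)$ as the vector $\bb$ followed by the lexicographically
sorted list of exponents of the minimal generators of~$I$. Let $\Pi(I,\bb)$ be the
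set of $\pi$ for which the record of $(\pi^{-1}I,\pi^{-1}\bb)$ is
lexicographically least. This set is a coset of the stabilizer $\Aut(I)_\bb$, and
$\Pi(gI,g\bb)=g\Pi(I,\bb)$. On the pairs with $p\nmid|{\Aut(I)_\bb}|$, the uniform
weightings on the sets $\Pi(I,\bb)$ therefore form an equivariant system.
\end{example}

For $\aa\prec\bb$, let $\Lambda(\aa,\bb)$ be the set of lattice paths
$\bb=\bb_0,\bb_1,\dots,\bb_\ell=\aa$ with $\bb_j=\bb_{j-1}-\ee_{\lambda_j}$. Such
a path is denoted by $\lambda=(\lambda_1,\dots,\lambda_\ell)$. Fix $I$ and a
weighting $w^\bb$ for each~$\bb$.

\begin{defn}\label{d:fence}
A \emph{greedy fence} $\varphi$ along $\lambda$ from $\tau\in K_i^\bb$ to
$\sigma\in K_{i-1}^\aa$ consists of orderings $\pi_0,\dots,\pi_{\ell-1}$ and
$\pi'_1,\dots,\pi'_\ell$ and a sequence of faces
$$
  \tau,\ \tau_0,\ \ \sigma_1,\ \sigma_1',\ \tau_1,\ \ \sigma_2,\ \sigma_2',\
  \tau_2,\ \ \dots,\ \ \sigma_\ell,\ \sigma'_\ell=\sigma
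$$
joined by the following links:
\begin{itemize}
\item $\tau_0$ occurs in the $\pi_0$-rim of $\tau$ in $K^\bb$;
\item $\lambda_j\in\tau_{j-1}$ and $\sigma_j=\tau_{j-1}\smallsetminus\lambda_j$,
for $1\le j\le\ell$;
\item $\sigma_j'$ occurs in the $\pi_j'$-circuit of $\sigma_j$ in $K^{\bb_j}$, for
$1\le j\le\ell$;
\item $\tau_j$ occurs in the $\pi_j$-shrub of $\sigma_j'$ in $K^{\bb_j}$, for
$1\le j<\ell$.
\end{itemize}
Its \emph{coefficient} $c_\varphi$ is the product of the coefficients with which
these faces occur and the signs of the $\sigma_j$ in~$\del\tau_{j-1}$. Its
\emph{weight} is
$w_\varphi=\prod_{j=0}^{\ell-1}w^{\bb_j}(\pi_j)\prod_{j=1}^{\ell}w^{\bb_j}(\pi'_j)$.
Write $\Phi_{\sigma\tau}(\lambda)$ for the set of these fences.
\end{defn}

\begin{thm}\label{t:sylvan}
Fix a monomial ideal~$I$, any field~$\kk$, and any weightings~$w^\bb$. The map
$\CC_iK^\bb\to\CC_{i-1}K^\aa$ with matrix entries
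\begin{equation}\label{e:sylvan}
  D^{\aa\bb}_{\sigma\tau}
  =\sum_{\lambda\in\Lambda(\aa,\bb)}\ \sum_{\varphi\in\Phi_{\sigma\tau}(\lambda)}
  w_\varphi\,c_\varphi
\end{equation}
kills boundaries and takes values in cycles. The induced maps on homology are a
solution for~$I$. If the weightings come from an equivariant system, then
$gD_I=D_{gI}\,g$ for all $g\in\Sn$.
\end{thm}

The proof is in Section~\ref{s:resolutions}. For $p=0$ or $p>n$ and
$\theta=1/n!$, every fence along a path of length $\ell$ has weight
$(n!)^{-2\ell}$.

\section{Examples}\label{s:examples}

\begin{example}\label{e:walk}
Let $I=\langle xz,yz,x^2y^2\rangle$. The complex $K^{221}$ is the edge $xy$
together with the vertex~$z$, so $\HH_0K^{221}$ is spanned by $[z-x]$. Use one
weighting at all lattice points. Let $\mu$ be the total weight of the orderings
with $x$ before~$y$, and put $\mu'=1-\mu$.

The averaged rim of $z-x$ is $z-\mu x-\mu'y$. The circuit of the empty face is the
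empty face, and its shrub is the first vertex of the complex. So each fence is a
walk down the staircase, always in the first available direction. The vertex $z$
leads straight to~$220$. From $121$ the walk ends at $011$ with weight
$\mu+\mu'\mu$, and from $211$ it ends there with weight~$\mu^2$. By symmetry,
$$
  D[z-x]=z\cdot[\nothing]_{220}-\mu^2(1+2\mu')\,x^2y\cdot[\nothing]_{011}
  -\mu'^2(1+2\mu)\,xy^2\cdot[\nothing]_{101}.
$$
For uniform weights, both scalars equal~$\frac12$. In characteristic~$2$ they are
$\mu^2$ and~$\mu'^2$, which sum to~$1$ and so cannot be equal. They can, however,
be exchanged by a field automorphism, as they are for the weights~\eqref{e:luce},
where $\mu=t_x/(t_x+t_y)$.
\end{example}

For a complex $K$ with vertex set $V\subseteq[n]$, set
$I_K=\langle\xx^{V\smallsetminus\tau}\mid\tau\in K\rangle$. Then $K^VI_K=K$, and
every automorphism of $K$ preserves~$I_K$.

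\begin{example}\label{e:torsionless}
The hypothesis in \cite[Theorem~3.7]{EMO} requires, among other things, that $p$
divide neither the number of vertices of any $K^\bb I$ that has vertices, nor the
number of spanning trees in the $1$-skeleton of a connected one. This excludes
every prime $p\le n$, for every ideal. Indeed, choose $P\subseteq[n]$ of size~$p$,
and set the variables in $P$ equal to~$1$. Let $\bb$ agree off $P$ with a minimal
generator of the resulting ideal, and let $\bb$ be large on~$P$. Then $K^\bb$ is
the simplex on~$P$.

Larger primes are excluded as well. A pentagon with one chord has $11$ spanning
trees, so $p=11$ is excluded for an ideal $I_K$ in five variables. So is any prime
at which the Betti numbers of $I$ differ from those in characteristic~$0$.
Theorem~\ref{t:sylvan} with $\theta=1/n!$ covers all primes $p>n$.
\end{example}

\section{Perturbing the Koszul bicomplex}\label{s:koszul}

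Set $X_i=\bigoplus_\bb\CC_{i-1}K^\bb\otimes R(-\bb)$, and call $\bb$ the
\emph{label} of the corresponding summand. The boundary map $\del$ preserves
labels. The map $\delta=\sum_jd^j\otimes x_j$ lowers them. This is the Koszul
bicomplex of \cite[Section~6]{EMO}, up to sign.

\begin{lemma}\label{l:X}
The complex $(X,\delta-\del)$ is a free resolution of~$I$, where the empty face of
$K^\bb$ maps to~$\xx^\bb$.
\end{lemma}
\begin{proof}
Let $I'\subseteq\kk[\yy]$ be a copy of~$I$. Identify $\tau\in K^\bb$ with
$\tau\otimes\yy^{\bb-\tau}\in\bigwedge\kk^n\otimes I'$. Then $X$ is the Koszul
complex of $x_1-y_1,\dots,x_n-y_n$ on $I'[\xx]$. These elements can serve as the
polynomial variables of $I'[\xx]$, so they form a regular sequence, and the
quotient is~$I$.
\end{proof}

The next statement is the homological perturbation lemma \cite{Bro, Gug}. We need
Crainic's version \cite{Cra}, which does not assume $h^2=0$, and we recall his
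argument.

\begin{lemma}\label{l:hpl}
Suppose given, for each~$\bb$, a complex of vector spaces $(Y^\bb,d')$, a
quasi-isomorphism $\iota\colon Y^\bb\to(\CC K^\bb,-\del)$, a chain map $\rho$ in
the opposite direction, and a map $h$ of degree~$1$ on $\CC K^\bb$ with
$\iota\rho=1-\del h-h\del$. Put $A=\sum_{m\ge0}\delta(h\delta)^m$. Then
$$
  E=d'+\rho A\iota
$$
is a differential on $Y=\bigoplus_\bb Y^\bb\otimes R(-\bb)$, and
$\iota'=\iota+hA\iota$ is a quasi-isomorphism from $(Y,E)$ to $(X,\delta-\del)$.
\end{lemma}
\begin{proof}
The sum defining $A$ is finite on each summand, since $\delta$ lowers labels.
Write $d=-\del$. We have $(1-\delta h)A=\delta=A(1-h\delta)$. Multiply
$A\iota\rho A+Ad+dA$ by $1-\delta h$ on the left and by $1-h\delta$ on the right.
The result is
$$
  \delta(1+dh+hd)\delta+\delta d(1-h\delta)+(1-\delta h)d\delta
  =\delta^2+\delta d+d\delta=0 .
$$
Both factors are invertible, so $A\iota\rho A+Ad+dA=0$. Hence
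$E^2=\rho(dA+Ad+A\iota\rho A)\iota=0$, and
$$
  \iota'E=d\iota+\iota\rho A\iota+h(Ad+A\iota\rho A)\iota
  =d\iota+(1+dh)A\iota=(d+\delta)\iota'.
$$
Filter both complexes by the total degree of the label. The filtration is finite
in each multidegree, and $\iota'$ induces $\iota$ on the associated graded
complexes. So $\iota'$ is a quasi-isomorphism.
\end{proof}

On $X_0$ the map $A$ vanishes, so $\iota'=\iota$ in homological stage~$0$.

\section{Monomial resolutions from averaged splittings}\label{s:resolutions}

\begin{prop}\label{p:inverse}
For each $\bb$, let $\eta^\bb$ be a map of degree~$1$ on $\CC K^\bb$ with
$\del\eta^\bb\del=\del$. Put $\zeta^\bb=1-\eta^\bb\del$ and
$r^\bb=1-\del\eta^\bb$. Then the maps
\begin{equation}\label{e:operator}
  \sum_{\lambda\in\Lambda(\aa,\bb)}
  \zeta^\aa\,d^{\lambda_\ell}\,
  (\eta^{\bb_{\ell-1}}\zeta^{\bb_{\ell-1}})\,d^{\lambda_{\ell-1}}\cdots
  (\eta^{\bb_1}\zeta^{\bb_1})\,d^{\lambda_1}\,r^\bb
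\end{equation}
kill boundaries, take values in cycles, and induce a solution for~$I$.
\end{prop}
\begin{proof}
Omit the superscripts. The identity $\del\eta\del=\del$ gives $r\del=0$ and
$\del\zeta=0$, which proves the first two claims. Let $Y^\bb=\HH K^\bb$ with zero
differential, and define
\begin{equation}\label{e:local}
  \iota[z]=rz,\qquad \rho(u)=[\zeta u],\qquad h=\eta\zeta .
\end{equation}
Since $rz$ is homologous to~$z$, the map $\iota$ is a quasi-isomorphism. Since
$\zeta\del=\del$, the map $\rho$ is a chain map and $h\del=\eta\del$. Therefore
$$
  \iota\rho=r\zeta=\zeta-\del\eta\zeta=1-h\del-\del h .
$$
Lemmas~\ref{l:X} and~\ref{l:hpl} show that $\rho A\iota$ is the differential of a
free resolution of~$I$. Its augmentation is the required one, because $r$ fixes
the empty face when $K^\bb=\{\nothing\}$. Substituting
$\delta=\sum_jd^j\otimes x_j$ into $\rho A\iota$ gives~\eqref{e:operator}.
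\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sylvan}]
On $K^\bb$ put $\eta^\bb=\sum_\pi w^\bb(\pi)\eta_\pi$. The weights sum to~$1$, so
Lemma~\ref{l:hedge} gives
$$
  \del\eta^\bb\del=\del,\qquad \zeta^\bb=\sum_\pi w^\bb(\pi)\zeta_\pi,\qquad
  r^\bb=\sum_\pi w^\bb(\pi)r_\pi .
$$
Expand each of the $2\ell$ averages in~\eqref{e:operator} and multiply the
matrices. The terms of the $\sigma\tau$ entry are the numbers
$w_\varphi c_\varphi$, so Proposition~\ref{p:inverse} applies to~\eqref{e:sylvan}.
For an equivariant system, Lemma~\ref{l:hedge} gives
$g\eta^{I,\bb}=\eta^{gI,g\bb}g$. Also $gd^j=d^{g(j)}g$, and $g$ maps
$\Lambda(\aa,\bb)$ bijectively to $\Lambda(g\aa,g\bb)$. Hence $g$ intertwines the
maps~\eqref{e:operator} for $I$ and~$gI$.
\end{proof}

\section{Crossing the diagonal}\label{s:diagonal}

Throughout this section $n=p$. An element of order $p$ in $\Sn$ is then an
$n$-cycle, so it fixes only the \emph{diagonal} points, the multiples of~$\one$.
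Use the sorting weighting $w^\bb$ at every other point.

Recall that $\oo$ is the least diagonal point with $\xx^\oo\in I$. The complex
$K^\oo$ contains the empty face and is not the full simplex. At smaller diagonal
points the complex has no faces. At all points $\bb\succeq\oo+\one$ it is the full
simplex, which is acyclic. So $\oo$ is the only diagonal point that a fence
starting at a point with nonzero homology can visit.

Apply Lemma~\ref{l:hpl} with the data~\eqref{e:local} at all points
except~$\oo$. (The weightings at the other diagonal points are immaterial.)
At~$\oo$, take $Y^\oo=\CC K^\oo$ with $\iota=\rho=1$ and $h=0$. The result is a
free resolution $(Y,E)$ of~$I$ with $E^{\oo\oo}=-\del$. For $\aa\prec\bb$ the
component $E^{\aa\bb}$ is given by the sum~\eqref{e:sylvan} with three changes:
\begin{itemize}
\item paths having $\oo$ as an interior point are omitted;
\item the rim link is omitted if $\bb=\oo$;
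\item the last circuit link is omitted if $\aa=\oo$.
\end{itemize}

Let $s\colon\HH K^\oo\to\CC K^\oo$ be a \emph{section}: a linear map that sends
each class to a cycle representing it. In what follows, $\cc$ and $\cc_j$ range
over the points $\succ\oo$ with nonzero homology. None of them is diagonal, so
their weightings can be borrowed for use on~$K^\oo$. With $\eta_\pi$ formed
in~$K^\oo$, put
$$
  \bar\eta_\cc=\sum_\pi w^\cc(\pi)\eta_\pi,\qquad
  \rho_\cc(u)=[u-\bar\eta_\cc\del u],\qquad
  \kappa_\cc=\bar\eta_\cc(1-s\rho_\cc).
$$
If $u$ is a cycle then $u-s\rho_\cc u$ is a boundary, so
\begin{equation}\label{e:cycle}
  u=\del\kappa_\cc u+s\rho_\cc u .
\end{equation}
Define $\xi^\cc\colon\HH_iK^\cc\to\CC_{i-1}K^\oo$ by
\begin{equation}\label{e:xi}
  \xi^\cc=\sum_{m\ge0}(-1)^m
  \sum_{\cc=\cc_0\succ\dots\succ\cc_m\succ\oo}
  \kappa_{\cc_1}\cdots\kappa_{\cc_m}\,
  E^{\oo\cc_m}E^{\cc_m\cc_{m-1}}\cdots E^{\cc_1\cc_0}.
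\end{equation}

\begin{thm}\label{t:diagonal}
If $n=p$, then for any section $s$ the maps
\begin{equation}\label{e:diagonal}
  D^{\aa\bb}=
  \begin{cases}
    E^{\aa\oo}s & \text{if }\aa\prec\oo=\bb,\\
    \rho_\bb\,\xi^\bb & \text{if }\aa=\oo\prec\bb,\\
    E^{\aa\bb}+E^{\aa\oo}\kappa_\bb\,\xi^\bb & \text{if }\aa\prec\oo\prec\bb,\\
    E^{\aa\bb} & \text{otherwise}
  \end{cases}
\end{equation}
are a solution for~$I$. Each $g\in\Sn$ carries the solution for $(I,s)$ to the
solution for $(gI,gsg^{-1})$.
\end{thm}
\begin{proof}
Write $Y=Y_L\oplus Y_\oo\oplus Y_U$, where $Y_U$ has the labels $\succ\oo$ and
$Y_L$ has the labels $\not\succeq\oo$. Both $Y_L$ and $Y_L\oplus Y_\oo$ are
subcomplexes. Let $E_U\colon Y_U\to Y_U$ and $E_\oo\colon Y_U\to Y_\oo$ be the
components of~$E$. From $E^2=0$ we get $E_U^2=0$ and $\del E_\oo=E_\oo E_U$.

After multiplication by $\xx^{\cc-\oo}$, the maps $\xi^\cc$, $\kappa_\cc\xi^\cc$,
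and $s\rho_\cc\xi^\cc$ assemble into $R$-linear maps $\xi$, $f$, and $\psi$ from
$Y_U$ to~$Y_\oo$. Grouping~\eqref{e:xi} by $\cc_1$ gives $\xi=E_\oo-fE_U$. In
particular $\xi E_U=E_\oo E_U$.

We claim that $\xi=\del f+\psi$. Let $u\in\HH K^\cc$, and assume the claim for
labels below~$\cc$. Then
$$
  \del\xi u=E_\oo E_Uu-\del fE_Uu=E_\oo E_Uu-(\xi-\psi)E_Uu=\psi E_Uu .
$$
The left side is a $\del$-boundary and the right side lies in the image
of~$s\otimes1$, so both vanish. Thus $\xi^\cc u$ is a cycle, and \eqref{e:cycle}
proves the claim for~$u$.

Let $F$ be as in Definition~\ref{d:solution}. Define an injective map
$J\colon F\to Y$ to be the identity on~$Y_L$, to be $s$ at the label~$\oo$, and to
be $1+f$ on~$Y_U$. We check that $EJ=JD$. This is clear on $Y_L$, and it holds at
$\oo$ because $\del s=0$. For $u\in Y_U$, both $EJu$ and $JDu$ have
$Y_U$-component~$E_Uu$, and their $Y_L$-components agree by~\eqref{e:diagonal}.
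The $Y_\oo$-component of $EJu$ is
$$
  E_\oo u-\del fu=fE_Uu+\xi u-\del fu=fE_Uu+\psi u,
$$
which is that of~$JDu$.

Hence $D^2=0$ and $J$ is a chain map. For the filtration by total degree of the
label, $J$ induces $s$ at $\oo$ and the identity elsewhere, so $J$ is a
quasi-isomorphism. It preserves the augmentation, because $Y_U$ is zero in
homological stage~$0$. The last assertion follows from the equivariance of the
sorting weightings, as in the proof of Theorem~\ref{t:sylvan}.
\end{proof}

\begin{cor}\label{c:exceptional}
A canonical rule exists when $n=p\in\{2,3,5\}$.
\end{cor}
\begin{proof}
If $p\nmid|{\Aut(I)}|$, use Theorem~\ref{t:sylvan} with sorting weightings.
Otherwise $K^\oo$ is invariant under a $p$-cycle. By Theorem~\ref{t:diagonal}, it
suffices to describe a section that depends only on the complex~$K^\oo$, and not
on the names of its vertices.

If $p\le3$, then $K^\oo$ is a skeleton of the simplex. If $p=5$, identify the
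vertices with $\ZZ/5$. There are two orbits of edges, two orbits of triangles, and
one orbit of tetrahedra. Each orbit of triangles covers all ten edges, and the
orbit of tetrahedra covers all ten triangles. So $K^\oo$ is a skeleton of the
simplex, a pentagon, or a M\"obius band isomorphic to the one with facets
$\{i,i+1,i+2\}$.

A skeleton or a pentagon has homology only in its top dimension, so it has just
one section. In the M\"obius band, each triangle has exactly one edge lying in no
other triangle. Collapsing through these edges leaves the pentagon of edges that
lie in two triangles. Let $s$ send each class to its unique representative on that
pentagon.
\end{proof}

\section{Obstructions}\label{s:obstructions}

In this section $p>0$. The first obstruction is Example~\ref{e:walk} in general
form.

\begin{prop}\label{p:attach}
Let $n>p$, and let $G\subseteq\Sn$ contain an element $g$ of order $p$ that acts
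trivially on~$\kk$. There is a monomial ideal $I$ with $\Aut(I)=G$ for which no
solution commutes with~$g$.
\end{prop}
\begin{proof}
Let $P$ be the support of one $p$-cycle of~$g$, and let $P'\ne\nothing$ be its
complement. Using characteristic vectors, put
$$
  \aa_0=3P+5P',\qquad \aa_i=P+\ee_i+6P'\ \ (i\in P),\qquad \bb=3P+6P',
$$
and $\vv=(0,7,14,\dots,7(n-1))$. Let $I$ be generated by the $G$-orbits of the
monomials with exponents $\aa_0$, $\aa_i$, and~$\vv$. The minimal generators that
omit a variable form the orbit of~$\xx^\vv$. Since $\vv$ has distinct entries,
$\Aut(I)=G$.

A permutation of $\aa_0$ or $\aa_i$ that is $\preceq\bb$ has its entries $5$ or
$6$ on~$P'$. So the generators dividing $\xx^\bb$ are exactly $\xx^{\aa_0}$ and
the~$\xx^{\aa_i}$. It follows that $K^\bb$ is the disjoint union of the simplices
on $P$ and~$P'$. Thus $\HH_0K^\bb$ is a line, and $g$ fixes it pointwise because
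$g^p=1$.

Suppose a solution $D$ commutes with~$g$. It maps a generator of this line to a
syzygy with some coefficient $\alpha_0$ on $\xx^{\aa_0}$ and a common coefficient
$\alpha$ on all the~$\xx^{\aa_i}$. Then $\alpha_0=-p\alpha=0$. If
$\aa_0\preceq\cc\prec\bb$, then $\xx^{\aa_0}$ is the only generator dividing
$\xx^\cc$, so there is no syzygy in degree~$\cc$. Hence no element of $D(F_1)$ in
degree $\bb$ involves $\xx^{\aa_0}$. But there is a syzygy in degree $\bb$ between
$\xx^{\aa_0}$ and $\xx^{\aa_i}$, which contradicts exactness.
\end{proof}

The second obstruction applies to arbitrary actions on a minimal resolution. The
count of Jordan blocks is the standard one from Smith theory; see
\cite[Chapter~VII]{KB} for hyperhomology.

\begin{lemma}\label{l:blocks}
Let $g\in\Aut(I)$ have order~$p$, act trivially on~$\kk$, and fix a point $\bb$
with $\xx^\bb\in I$. Suppose that $\Gamma=\langle g\rangle$ acts on a minimal free
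resolution $F$ of~$I$. Let $\nu$ be the number of Jordan blocks of size less than
$p$ of $g$ on $\bigoplus_i\HH_iK^\bb$.
\begin{enumerate}
\item If $g$ fixes no nonempty face of $K^\bb$, then $\nu=1$.
\item If $g$ fixes one vertex and no other nonempty face, then $\nu=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbb K$ be the Koszul resolution of $\kk$ over~$R$. The maps
$$
  \mathbb K\otimes_RI\longleftarrow\mathbb K\otimes_RF
  \longrightarrow\kk\otimes_RF
$$
are $\Gamma$-equivariant quasi-isomorphisms. In degree~$\bb$, the left side is a
shift of $\CC K^\bb$, and the right side has zero differential. So $\CC K^\bb$ has
the same $\Gamma$-hyperhomology as $\bigoplus_i\HH_iK^\bb$ with zero differential.
For $m>0$, the space $H_m(\Gamma;M)$ has dimension~$1$ when $M$ is a Jordan block
of size less than~$p$, and it vanishes when $M$ is a block of size~$p$. Thus the
hyperhomology has dimension~$\nu$ in all large degrees.

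The fixed faces span a subcomplex of $\CC K^\bb$. The quotient is a bounded
complex of free $\kk\Gamma$-modules, so it has no hyperhomology in large degrees.
In case~(1) the subcomplex is a single copy of~$\kk$, and in case~(2) it is
acyclic.
\end{proof}

\begin{prop}\label{p:complexes}
For each prime $p$ there is a complex $K$ with $n(p)$ vertices, and an element $g$
of order $p$ in the commutator subgroup of $\Aut(K)$, with the following property.
If $\kk$ has characteristic~$p$ and $g$ acts trivially on~$\kk$, then
$\langle g\rangle$ acts on no minimal free resolution of~$I_K$. This holds in any
number $n\ge n(p)$ of variables.
\end{prop}
\begin{proof}
For $p=2$, let $K$ be a $4$-cycle plus an isolated vertex, and let $g$ be the
half-turn. For $p=3,5$, let $K$ be the boundary of the simplex on $p$ vertices plus
an isolated vertex, and let $g$ be a $p$-cycle. The only nonempty fixed face is the
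isolated vertex, and $\HH_0K$ is a line. This is incompatible with
Lemma~\ref{l:blocks}(2).

For $p\ge7$, let $K$ have vertex set $\ZZ/p$ and facets
$$
  A_i=\{i,i+1,i+3\},\qquad B_i=\{i,i+2,i+3\},
$$
and let $g$ be $i\mapsto i+1$. (This is a classical triangulation of the torus
\cite{Alt}.) The complex is connected and has $p$ vertices, $3p$ edges, and $2p$
triangles. Each edge lies in exactly two triangles: $\{i,i+3\}$ in $A_i$ and
$B_i$; $\{i,i+1\}$ in $A_i$ and $B_{i-2}$; and $\{i,i+2\}$ in $A_{i-1}$
and~$B_i$. These adjacencies connect all the triangles, so $\dim\HH_2K\le1$. With
vertices in the order written, $\sum_i(A_i-B_i)$ is a cycle. So $\dim\HH_2K=1$,
and the Euler characteristic gives $\dim\HH_1K=2$. Hence $\nu\ge2$, although $g$
fixes no nonempty face. This is incompatible with Lemma~\ref{l:blocks}(1).

In every case $g$ lies in the commutator subgroup of a dihedral group of
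automorphisms of~$K$. For the torus, $i\mapsto-i$ is a reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $p\nmid|N|$, apply Theorem~\ref{t:sylvan} with a trace weighting. If
$n=p\le5$, apply Corollary~\ref{c:exceptional}. In all other cases $N$ contains an
element $g$ of order~$p$, and either $n>p$ or $n=p\ge7$. A canonical rule would give
every $g$-invariant ideal a solution commuting with~$g$. For $n>p$ this
contradicts Proposition~\ref{p:attach}. For $n=p\ge7$ it contradicts
Proposition~\ref{p:complexes}, once the vertices are named so that the $p$-cycle
$g$ is $i\mapsto i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Part~(1) is Theorem~\ref{t:sylvan} with sorting weightings, and part~(2) is
Proposition~\ref{p:attach}. In part~(3), $g$ fixes no nonempty face of~$K^\oo$, so
necessity is Lemma~\ref{l:blocks}(1).

Conversely, let $i$ be the only dimension in which the homology of $K^\oo$ is not
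free over $\kk\Gamma$, where $\Gamma=\langle g\rangle$. Write $C_j,Z_j,B_j,H_j$ for
the chains, cycles, boundaries, and homology of~$K^\oo$. Over $\kk\Gamma$, free
modules are injective and their summands are free. If $j>i$, then $C_j$ and $H_j$
are free. If in addition $B_j$ is free, then so are $Z_j$ and $B_{j-1}=C_j/Z_j$. By
descending induction, $B_i$ is free. Hence $Z_j\to H_j$ splits over $\kk\Gamma$ for
every~$j$: the kernel is injective if $j=i$, and the target is free otherwise.

The index of $\Gamma$ in $\Aut(I)$ is prime to~$p$, so averaging over cosets gives
an $\Aut(I)$-equivariant section. Theorem~\ref{t:diagonal} turns it into a
symmetric solution.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} also determines how large a field extension is needed. If
$\kk$ is algebraic over~$\FF_p$, then $\Aut(\kk)$ is abelian, so $N$ contains the
alternating group. Algebraic extensions therefore gain only the case
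$(n,p)=(3,2)$, where $\FF_4$ with its nontrivial action works. Transcendence
degree~$1$ always suffices, because $\Sn$ is a Galois group over the Hilbertian
field $\FF_p(u)$ \cite{FJ}.
\end{remark}

\section{Group actions on minimal resolutions}\label{s:actions}

Here $\Sn$ acts trivially on~$\kk$. Theorem~\ref{t:main} and
Proposition~\ref{p:complexes} leave only two cases of Theorem~\ref{t:lift} open,
namely $p=2$ with $n=3$ or~$4$.

\begin{prop}\label{p:four}
If $p=2$ and $n\le4$, then $G=\Aut(I)$ acts on a minimal free resolution of~$I$.
\end{prop}
\begin{proof}
Let $(F,D)$ be a minimal free resolution, and let $Z_i$ be the kernel of the map
out of~$F_i$. The group $G$ acts on $F_0$ by permuting the minimal generators, and
hence on~$Z_0$. An action on $Z_{i-1}$ lifts uniquely to $F_i$ if $Z_i$ vanishes in
the degrees of the generators of~$F_i$.

This condition holds for $i=3$, since $F_4=0$. It also holds for $i=2$. Indeed, if
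$F_3$ has a generator in degree~$\aa$, then $K^\aa$ is the boundary of a
tetrahedron and $K^\bb$ is the full simplex for all $\bb\succ\aa$. So $F_2$ has no
generator in any degree $\succeq\aa$. It remains to lift the action from $Z_0$
to~$F_1$.

The generators of $F_1$ lie in the degrees $\bb$ for which $K^\bb$ is
disconnected. Call such a degree \emph{ordinary} if all components of $K^\bb$ have
at most two vertices. Otherwise call it \emph{special}; then $K^\bb$ consists of an
isolated vertex $v$ and a connected complex $L$ on three vertices.

If $\aa\prec\bb$ and $\xx^\aa\in I$, then $\supp(\bb-\aa)$ is a nonempty face
of~$K^\bb$. It remains a face when any vertex of $K^\aa$ is added. So $K^\aa$ lies
in the component of $K^\bb$ containing $\supp(\bb-\aa)$. It follows that no special
degree lies strictly below an ordinary or special one. Let $F_1'\subseteq F_1$ be
generated by the basis elements of ordinary degree. If $\bb$ is ordinary, then
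$\HH_1K^\aa=0$ for all $\aa\preceq\bb$, so $Z_1$ vanishes in degree~$\bb$. The action
therefore lifts uniquely to~$F_1'$.

Now let $\bb$ be special, and put $U=(F_1')_\bb$, a hyperplane in~$(F_1)_\bb$. Its
image $DU$ is a hyperplane in~$(Z_0)_\bb$. Exactly one generator $m_0=\xx^\aa$
dividing $\xx^\bb$ has $\supp(\bb-\aa)=\{v\}$, and the stabilizer $G_\bb$ fixes it.
Let $M$ be the set of the other generators dividing~$\xx^\bb$. Write $[m]$ for the
element of $(F_0)_\bb$ corresponding to a generator~$m$. By the previous paragraph,
no syzygy of degree $\prec\bb$ involves~$m_0$. So $DU$ is the space of all
combinations of the $[m]$, for $m\in M$, whose coefficients sum to zero.

For $m\in M$ put $y=[m_0]-[m]$. The cocycle $g\mapsto gy-y$ defines a class in
$H^1(G_\bb,DU)$ that does not depend on~$m$. We claim that this class lifts to
$H^1(G_\bb,U)$. The obstruction lies in $H^2(G_\bb,U\cap Z_1)$, so it vanishes if it
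vanishes on a Sylow $2$-subgroup. As $G_\bb$ permutes the three vertices of~$L$, we
may assume that this subgroup is generated by a transposition $\gamma$ fixing a
vertex $j$ of~$L$.

Let $\cc=\bb-q\ee_j$, with $q\ge1$ maximal subject to $\xx^\cc\in I$. Then
$\gamma\cc=\cc$. The complex $K^\cc$ lies in $L$ and omits~$j$, so it has at most
two vertices. Hence $D\colon(F_1')_\cc\to(Z_0)_\cc$ is bijective. Choose a generator
$m$ dividing~$\xx^\cc$; it belongs to~$M$. Then $\gamma y-y=[m]-[\gamma m]$ comes
from degree~$\cc$, where it has a unique preimage~$u$. Since $D(u+\gamma u)=0$, we get
$u+\gamma u=0$. So $x_j^qu$ defines a cocycle on $\langle\gamma\rangle$ lifting the
given one, and the claim follows.

After changing $y$ by an element of~$DU$, there is thus a cocycle $g\mapsto u_g\in U$
with $Du_g=gy-y$. Choose $e\in(F_1)_\bb$ with $De=y$; it is a minimal generator.
Setting $ge=e+u_g$ extends the action of $G_\bb$ from $U$ to $(F_1)_\bb$, compatibly
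with~$D$. Choose coset representatives $g_k$ for $G/G_\bb$, including the identity,
and generators $e_k$ with $De_k=g_ky$, including~$e$. Identify $(F_1)_\bb$ with
$(F_1)_{g_k\bb}$ by $g_k$ on $U$ and $e\mapsto e_k$. This makes
$\bigoplus_k(F_1)_{g_k\bb}$ into the induced $G$-module, in agreement with the action
on~$F_1'$. Doing so for each orbit of special degrees defines the action on a basis
of~$F_1$, and it extends semilinearly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
For $n\ge n(p)$, use Proposition~\ref{p:complexes}. For $n<n(p)$ and $p$ odd, either
$n<p$ or $n=p\le5$, so Theorem~\ref{t:main} supplies symmetric solutions. For $p=2$,
use Proposition~\ref{p:four}.
\end{proof}

\section{Toric rings}\label{s:toric}

The formula carries over to lattice ideals, where it replaces the torsion
hypothesis of \cite{LMO} by $p>n$. Let $L\subseteq\ZZ^n$ be a lattice with
$L\cap\NN^n=\{0\}$. Let $Q$ be the image of $\NN^n$ in $\ZZ^n/L$, so that
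$\kk[Q]=R/I_L$. For $\bb\in Q$ put $K^\bb=\{\tau\subseteq[n]\mid\bb-\tau\in Q\}$. A
path from $\bb$ to $\aa$ is now a sequence $\lambda$ with
$\bb-\ee_{\lambda_1}-\dots-\ee_{\lambda_\ell}=\aa$ in~$Q$.

\begin{cor}
Suppose $p\nmid|N|$ and fix a trace weighting. Multiply the term of $\lambda$
in~\eqref{e:sylvan} by $x_{\lambda_1}\cdots x_{\lambda_\ell}$. The resulting maps
make $\bigoplus_{\bb\in Q}\HH K^\bb\otimes R(-\bb)$ a minimal free resolution of
$R/I_L$, and the construction commutes with~$\Sn$.
\end{cor}
\begin{proof}
The degree $\bb$ part of the Koszul complex of $\kk[Q]$ is a shift of $\CC K^\bb$,
so Lemma~\ref{l:X} holds with $\kk[Q]$ in place of~$I$. The ring $\kk[Q]$ has a
positive grading, which replaces total degree in Lemma~\ref{l:hpl}. The proofs in
Section~\ref{s:resolutions} then apply unchanged.
\end{proof}

In the other direction, the conjecture in \cite{Tch} holds. For a positive affine
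semigroup~$Q$, resolve $\kk[Q]$ over the polynomial ring on the minimal generators
of~$Q$, whose variables are permuted by~$\Aut(Q)$. Actions on a $Q$-graded resolution
are defined as for monomial ideals.

\begin{thm}\label{t:toric}
For each prime $p$ there is a positive affine semigroup $Q$ with the following
property. If $\kk$ is algebraic over~$\FF_p$, with any action of $\Aut(Q)$, then
$\Aut(Q)$ acts on no minimal free resolution of~$\kk[Q]$.
\end{thm}
\begin{proof}
Take $I=I_K$ and $g$ from Proposition~\ref{p:complexes}. Let
$Q\subseteq\NN^n\times\NN$ be generated by the vectors $(\ee_j,0)$ and $(\aa,1)$,
where $\xx^\aa$ runs over the minimal generators of~$I$. These are the minimal
generators of~$Q$, and $\kk[Q]$ is the Rees algebra $R[It]$. The group $\Aut(K)$ acts
on $Q$ and preserves the $t$-degree. Since $\Aut(\kk)$ is abelian and $g$ lies in the
commutator subgroup, $g$ acts trivially on~$\kk$.

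Let $F$ be a minimal free resolution of $\kk[Q]$ over $R[y_\aa]$, where
$y_\aa\mapsto\xx^\aa t$. The map $R[y_\aa]\to\kk[Q]$ is bijective in $t$-degree~$0$,
so for $i\ge1$ the module $F_i$ has no generators of $t$-degree~$0$. The part of $F$
in $t$-degree~$1$ is an $R$-free resolution of~$I$. It begins with the minimal cover
$\bigoplus_\aa Ry_\aa\to I$, and its later differentials are submatrices of those
of~$F$, so it is minimal. An action of $\Aut(Q)$ on $F$ would thus give an action of
$\langle g\rangle$ on a minimal free resolution of~$I$. This contradicts
Proposition~\ref{p:complexes}.
\end{proof}

\begin{thebibliography}{BRSW11}

\bibitem[Alt73]{Alt}
A.~Altshuler, \emph{Construction and enumeration of regular maps on the torus},
Discrete Math. \textbf{4} (1973), 201--217.

\bibitem[BRSW11]{BRSW}
A.~Broer, V.~Reiner, L.~Smith, and P.~Webb, \emph{Extending the coinvariant theorems
of Chevalley, Shephard--Todd, Mitchell, and Springer}, Proc. Lond. Math. Soc.
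\textbf{103} (2011), 747--785.

\bibitem[Bro82]{KB}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87,
Springer, 1982.

\bibitem[Bro65]{Bro}
R.~Brown, \emph{The twisted Eilenberg--Zilber theorem}, Simposio di Topologia
(Messina, 1964), Oderisi, Gubbio, 1965, 33--37.

\bibitem[Cra04]{Cra}
M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[Eag90]{Eag}
J.~A. Eagon, \emph{Partially split double complexes with an associated Wall complex
and applications to ideals generated by monomials}, J. Algebra \textbf{135} (1990),
344--362.

\bibitem[EMO19]{EMO}
J.~Eagon, E.~Miller, and E.~Ordog, \emph{Minimal resolutions of monomial ideals},
J. Eur. Math. Soc.; arXiv:1906.08837. Statement numbers refer to the version of
15 May 2020.

\bibitem[E\"O19]{EO}
H.~Edelsbrunner and K.~\"Olsb\"ock, \emph{Holes and dependences in an ordered
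complex}, Comput. Aided Geom. Design \textbf{73} (2019), 1--15.

\bibitem[FJ08]{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem[Gal21]{Gal}
F.~Galetto, \emph{Finite group characters on free resolutions}, arXiv:2106.14071.

\bibitem[Gug72]{Gug}
V.~K.~A.~M. Gugenheim, \emph{On the chain-complex of a fibration}, Illinois J. Math.
\textbf{16} (1972), 398--414.

\bibitem[LMO22]{LMO}
Y.~Li, E.~Miller, and E.~Ordog, \emph{Minimal resolutions of lattice ideals},
arXiv:2208.09557.

\bibitem[MS05]{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts
in Mathematics, vol.~227, Springer, 2005.

\bibitem[Pla75]{Pla}
R.~L. Plackett, \emph{The analysis of permutations}, Appl. Statist. \textbf{24}
(1975), 193--202.

\bibitem[Tch19]{Tch}
A.~Tchernev, \emph{Dynamical systems on chain complexes and canonical minimal
resolutions}, arXiv:1909.08577.

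\bibitem[Yuz99]{Yuz}
S.~Yuzvinsky, \emph{Taylor and minimal resolutions of homogeneous polynomial ideals},
Math. Res. Lett. \textbf{6} (1999), 779--793.

\end{thebibliography}
\end{document}
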